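\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremLetter}{Theorem}
\renewcommand{\thetheoremLetter}{\Alph{theoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\C}{\mathcal{C}}
\newcommand*{\E}{\mathbf{E}}
\newcommand*{\Z}{\mathbf{Z}}
\newcommand*{\Q}{\mathbf{Q}}
\newcommand*{\F}{\mathbf{F}}
\newcommand*{\Sph}{\mathbf{S}}
\newcommand*{\MU}{\mathrm{MU}}
\newcommand*{\Sk}{\mathrm{Sk}}

\title{Morava K-theory of Spectra of Bounded Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a finite spectrum built from spheres in $m$ layers has the same rank in Morava K-theory as in mod~$p$ homology at every height $n\geq m-1$.
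This bound depends neither on the prime, nor on the number of cells, nor on their dimensions.
We prove it together with a comparison of the corresponding Hurewicz maps.
\end{abstract}

Ravenel \cite[Theorem~2.11]{ravenel} showed that the rank of $K(n)_*X$ is a nondecreasing function of $n$ when $X$ is a finite spectrum.
It reaches the rank of the mod~$p$ homology of $X$ once the degree of $v_n$ exceeds the distance between the top and bottom cells, since the Atiyah--Hirzebruch spectral sequence then has no room for differentials.
That argument gives no control over a spectrum whose cells are few but far apart.
One is led to a uniformity problem of the kind that Stillman posed for polynomial ideals (see \cite{ananyan_hochster}): can the height at which the ranks stabilise be bounded independently of the dimensions of the cells?
We show that it can, and that the number of layers of cells is the only thing one needs to know.

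Throughout, spectra are $p$-local and $H_*$ denotes mod~$p$ homology.
We write $K(0)$ for rational homology and $P(n)$ for $\mathrm{BP}/(p,v_1,\dots,v_{n-1})$.
Following Christensen \cite{christensen}, a finite spectrum has \emph{length} at most $m$ if it is a retract of a spectrum with an $m$-step filtration whose quotients are finite sums of spheres.

\begin{theoremLetter}\label{thm:main}
Let $X$ be a finite spectrum at an arbitrary prime, and let $n\geq 0$.
\begin{enumerate}
\item If $X$ has length at most $n+1$, then $P(n)_*X$ is free over $P(n)_*$, and
\[
\dim_{K(n)_*}K(n)_*X=\dim_{\F_p}H_*X.
\]
This applies in particular if $H_*X$ is nonzero in at most $n+1$ degrees.
\item If $X$ has length at most $n$, then every class in $\pi_*X$ that vanishes in $H_*X$ also vanishes in $K(n)_*X$.
\end{enumerate}
\end{theoremLetter}
\begin{proof}
See Corollary~\ref{cor:morava} below.
\end{proof}

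The first possible differential in the spectral sequence for $K(n)$ is the Milnor primitive $Q_n$.
Milnor \cite{milnor} wrote it as an iterated commutator of $n+1$ operations of positive degree, and Christensen \cite[Section~7]{christensen} used composites of Steenrod operations to bound length from below.
Together these show that $Q_n$ acts trivially on a spectrum of length at most $n+1$.
The content of Theorem~\ref{thm:main} is that all the longer differentials vanish as well.

For $K(n)$-acyclic spectra, the theorem is an analogue of the class inequality of Avramov--Buchweitz--Iyengar \cite{abi}.
In general it has no counterpart for complexes over a polynomial ring.
A generic matrix is a complex with two layers, and its rank drops along loci of arbitrarily large codimension as its size grows.
What excludes this in topology is Landweber's theorem on invariant elements \cite{landweber}, which we apply once for each layer.
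The use of that theorem to study the tower of the spectra $P(n)$ goes back to Johnson--Wilson \cite{johnson_wilson_morava}.
We also sort the cells in a layer according to whether a field-valued homology theory sees them, as Barkan--van Nigtevecht \cite{barkan_van_nigtevecht} do for the top cells of an $E$-projective spectrum.

We have not found the uniformity problem stated in print.
It belongs to the study of complexes with few cells begun by Conner--Smith \cite{conner_smith,conner_smith_few}, and we fall short of the strongest statements one could hope for there.
We do not determine the optimal bound when $n\geq 2$, and we do not bound the projective dimension of $\MU_*X$; see Remark~\ref{rem:open}.

\section{Collapse}

We write $\MU$ for the $p$-local complex bordism spectrum.
Let $v_i\in\MU_*$ be the coefficient of $x^{p^i}$ in the $p$-series of the universal formal group law, so that $v_0=p$.
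The classes $v_1,v_2,\dots$ are part of a system of polynomial generators of $\MU_*$ over $\Z_{(p)}$.
Set $I_n=(v_0,\dots,v_{n-1})$, and define $\MU$-modules by
\[
R_0=\MU,\qquad R_{n+1}=\operatorname{cofib}\bigl(v_n\colon \Sigma^{2p^n-2}R_n\to R_n\bigr).
\]
Thus $\pi_*R_n=\MU_*/I_n$.
We use two results about these quotients.

\begin{enumerate}
\item[(a)] (Angeltveit \cite[Section~3]{angeltveit}.) The quotient of an even $\E_\infty$-ring by a regular sequence admits the structure of an $\E_1$-algebra over that ring.
We fix such a structure on each $R_n$; no compatibility between them is needed.
\item[(b)] (Landweber \cite{landweber}.) The ideal $I_n$ is invariant, meaning that $\eta_L(I_n)$ and $\eta_R(I_n)$ generate the same ideal of $\MU_*\MU$.
The elements of $\MU_*/I_n$ on which $\eta_L$ and $\eta_R$ agree modulo this ideal form the subring $\F_p[v_n]$ if $n\geq1$, and the subring $\Z_{(p)}$ if $n=0$.
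\end{enumerate}

Passing to $\pi_0$ and reducing modulo $p$ gives a map of $\E_1$-rings $\rho\colon R_n\to H\F_p$.
It is the only map of spectra $R_n\to H\F_p$ preserving the unit, up to homotopy.
It therefore factors through $R_{n+1}$, and it carries the $R_n$-Hurewicz image of a homotopy class to its mod~$p$ Hurewicz image.

\begin{definition}
A finite spectrum $X$ is \emph{$n$-split} if $\rho\colon (R_n)_*X\to H_*X$ is surjective.
\end{definition}

\begin{definition}
For $m\geq0$, let $\C_m$ be the class of spectra $X$ admitting a filtration
\[
0=X_0\to X_1\to\dots\to X_m=X
\]
in which every $X_i/X_{i-1}$ is a finite, possibly empty, sum of spheres of arbitrary dimensions.
\end{definition}

An $n$-split spectrum is $(n+1)$-split, and $\C_m\subseteq\C_{m+1}$.
If $X\in\C_{m+1}$, then both $X_m$ and $X/X_1$ lie in $\C_m$.
The following standard criterion explains the terminology.

\begin{proposition}\label{prop:basis}
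Let $X$ be a finite spectrum, and let $y_1,\dots,y_k\in(R_n)_*X$ be homogeneous classes whose images under $\rho$ form a basis of $H_*X$.
Then these classes define an equivalence of $R_n$-modules
\[
\bigoplus_{i=1}^k\Sigma^{|y_i|}R_n\xrightarrow{\ \simeq\ }R_n\otimes X.
\]
\end{proposition}
\begin{proof}
Let $C$ be the cofibre.
It is bounded below, its homotopy groups are finitely generated over $\Z_{(p)}$, and $H\F_p\otimes_{R_n}C=0$ by assumption.
If $\pi_dC$ were its lowest nonzero homotopy group, then we would have
\[
\pi_dC\otimes\F_p\cong\pi_d(H\F_p\otimes_{R_n}C)=0.
\]
This contradicts Nakayama's lemma, so $C=0$.
\end{proof}

\begin{theorem}\label{thm:collapse}
The following hold for every $n\geq0$.
\begin{enumerate}
\item[$(\mathrm S_n)$] Every spectrum in $\C_{n+1}$ is $n$-split.
\item[$(\mathrm H_n)$] If $X\in\C_n$ and $z\in\pi_*X$ vanishes in $H_*X$, then $z$ vanishes in $(R_n)_*X$.
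\end{enumerate}
\end{theorem}

The two statements will be proved by a joint induction.
The step that raises the height rests on the next lemma.

\begin{lemma}\label{lem:primitive}
Write $R=R_n$.
Let $V$ be a finite sum of spheres, and let $g\colon V\to X$ be a map such that $R\otimes g$ admits a retraction.
Suppose that $y\in R_*V$ is such that $g_*y$ is the Hurewicz image of a class in $\pi_*X$.
Then the coordinates of $y$, with respect to the basis given by the spheres of $V$, lie in $\F_p[v_n]$ if $n\geq1$, and in $\Z_{(p)}$ if $n=0$.
\end{lemma}
\begin{proof}
We first check that the map
\begin{equation}\label{eq:injective}
\MU_*\MU/I_n\cong\pi_*(R\otimes\MU)\longrightarrow\pi_*(R\otimes R)
\end{equation}
is injective.
For $i<n$, the spectrum $R\otimes R_{i+1}$ is the cofibre of multiplication by $\eta_R(v_i)$ on the $\MU\otimes\MU$-module $R\otimes R_i$.
The homotopy of this module is annihilated by $\eta_L(I_n)$, because it is a module over $\pi_*R$ through the left factor.
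By invariance of $I_n$, it is then annihilated by $\eta_R(v_i)$.
Hence $\pi_*(R\otimes R_i)\to\pi_*(R\otimes R_{i+1})$ is injective for every $i<n$, and so is the composite \eqref{eq:injective}.

Now consider the two maps $R\to R\otimes R$ that insert the unit on the right and on the left.
They agree after composition with $\Sph\to R$, so they take the same value on $g_*y$.
Since $R\otimes R\otimes g$ admits a retraction, they also take the same value on $y$, and therefore on each of its coordinates.
Let $a\in\MU_*$ represent one of these coordinates.
We have just seen that $\eta_L(a)-\eta_R(a)$ maps to zero in $\pi_*(R\otimes R)$.
By injectivity of \eqref{eq:injective}, it vanishes in $\MU_*\MU/I_n$.
The claim now follows from~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
The statement $(\mathrm H_0)$ holds because $\C_0$ contains only the zero spectrum.
Let $n\geq 0$, and assume $(\mathrm H_n)$, as well as $(\mathrm S_{n-1})$ if $n\geq1$.
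We will prove $(\mathrm S_n)$ and then $(\mathrm H_{n+1})$.
Write $R=R_n$, and let $X\in\C_{n+1}$.

For $(\mathrm S_n)$, we remove the top layer of $X$.
This gives a cofibre sequence
\[
W\xrightarrow{\ f\ }X'\longrightarrow X\xrightarrow{\ \partial\ }\Sigma W
\]
with $X'\in\C_n$ and with $W$ a finite sum of spheres.
The spectrum $X'$ is $n$-split: it is zero if $n=0$, and it is $(n-1)$-split otherwise.
Let $x\in H_dX$.
The class $\partial x\in H_{d-1}W$ is the Hurewicz image of some $w\in\pi_{d-1}W$.
By exactness, $f\circ w$ vanishes in $H_*X'$, so by $(\mathrm H_n)$ it vanishes in $R_*X'$.
The Hurewicz image of $w$ in $R_*W$ is therefore of the form $\partial\tilde x$ for some $\tilde x\in R_dX$.
The difference $x-\rho(\tilde x)$ is killed by $\partial$, so it comes from $H_*X'$.
As $X'$ is $n$-split, this difference lies in the image of $\rho$, and hence so does $x$.
This proves $(\mathrm S_n)$.

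For $(\mathrm H_{n+1})$, we remove the bottom layer instead.
This gives a cofibre sequence
\[
X_1\longrightarrow X\xrightarrow{\ q\ }X''
\]
with $X''\in\C_n$ and with $X_1$ a finite sum of spheres.
Both $X$ and $X''$ are $n$-split by $(\mathrm S_n)$.
Choose some of the spheres of $X_1$ whose classes form a basis for the image of $H_*X_1\to H_*X$.
Let $V$ be their sum, and let $g\colon V\to X$ be the resulting map.
Complete these classes to a basis of $H_*X$ by homogeneous elements $b_1,\dots,b_k$, and choose lifts $\tilde b_j\in R_*X$.
By Proposition~\ref{prop:basis}, the map $g$ and these lifts give an equivalence
\[
(R\otimes V)\oplus\bigoplus_{j=1}^k\Sigma^{|b_j|}R\xrightarrow{\ \simeq\ }R\otimes X.
\]
In particular, $R\otimes g$ admits a retraction.

By exactness, the classes $q_*b_j$ are linearly independent in $H_*X''$.
Extend them to a basis and lift the additional basis elements to $R_*X''$.
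Proposition~\ref{prop:basis} then shows that the classes $q_*\tilde b_j$ are part of an $R_*$-basis of $R_*X''$.
Since $q\circ g$ is null, we obtain
\begin{equation}\label{eq:kernel}
\ker\bigl(q_*\colon R_*X\to R_*X''\bigr)=g_*(R_*V).
\end{equation}

Now let $z\in\pi_*X$ be a homogeneous class that vanishes in $H_*X$.
Then $q\circ z$ vanishes in $H_*X''$, so by $(\mathrm H_n)$ it vanishes in $R_*X''$.
By \eqref{eq:kernel}, the Hurewicz image of $z$ in $R_*X$ is $g_*y$ for some homogeneous $y\in R_*V$.
Lemma~\ref{lem:primitive} says that the coordinates of $y$ lie in $\F_p[v_n]$, or in $\Z_{(p)}$ if $n=0$.
The map $H_*V\to H_*X$ is injective and $\rho(g_*y)=0$, so each coordinate maps to zero in $\F_p$.
Each coordinate is therefore divisible by $v_n$.
It follows that $g_*y\in v_n\cdot R_*X$, and this subgroup maps to zero in $(R_{n+1})_*X$.
This proves $(\mathrm H_{n+1})$ and completes the induction.
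\end{proof}

\begin{corollary}\label{cor:morava}
Let $X$ be a finite spectrum.
\begin{enumerate}
\item If $X$ has length at most $n+1$, then $P(n)_*X$ and $K(n)_*X$ are free of rank $\dim_{\F_p}H_*X$ over their coefficient rings.
\item If $X$ has length at most $n$, then a class in $\pi_*X$ that vanishes in $H_*X$ vanishes in $P(n)_*X$ and in $K(n)_*X$.
\item The length of $X$ is at most the number of degrees in which $H_*X$ is nonzero.
\end{enumerate}
\end{corollary}
\begin{proof}
Both conclusions of Theorem~\ref{thm:collapse} pass to retracts.
The $\MU$-module $P(n)$ is obtained from $R_n$ by killing polynomial generators of $\MU_*$.
The same is true of $K(n)$, after also inverting $v_n$.
Each of them thus has the form $R_n\otimes_{\MU}T$ for an $\MU$-module $T$, and receives a unit-preserving map from $R_n$.
This gives~(2).
For~(1), apply $-\otimes_{\MU}T$ to the equivalence of Proposition~\ref{prop:basis}.
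For~(3), filter $X$ by the skeleta of a minimal cell structure, whose cells correspond to a basis of $H_*X$.
\end{proof}

\section{Gaps between cells}

Theorem~\ref{thm:main} can be applied to any range of cells in a larger spectrum.
This gives a restriction on each individual differential, whatever its length.

\begin{theorem}\label{thm:gaps}
Let $X$ be a bounded below spectrum of finite type, and let $n\geq1$.
Suppose that the Atiyah--Hirzebruch spectral sequence for $K(n)_*X$ has a nonzero differential
\[
d^{\,b-a}\colon E^{b-a}_{b,*}\longrightarrow E^{b-a}_{a,*}.
\]
Then $H_iX\neq0$ for at least $n$ integers $i$ with $a<i<b$.
\end{theorem}
\begin{proof}
Choose a minimal cell structure on $X$, and set $Y=\Sk_bX/\Sk_{a-1}X$.
If the conclusion fails, then $H_*Y$ is nonzero in at most $n+1$ degrees.
By Theorem~\ref{thm:main}, the rank of $K(n)_*Y$ is then the number of cells of $Y$, so the spectral sequence of the skeletal filtration of $Y$ has no nonzero differentials.
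In particular, the map
\[
K(n)_*(\Sk_bX/\Sk_{a-1}X)\longrightarrow K(n)_*(\Sk_bX/\Sk_{b-1}X)
\]
is surjective.
Its image consists of the classes of $E^1_{b,*}$ on which $d^1,\dots,d^{\,b-a}$ all vanish in the spectral sequence for $X$.
This contradicts our assumption.
\end{proof}

There is a similar uniform statement for maps.

\begin{corollary}\label{cor:maps}
Let $X$ and $Y$ be nonzero finite spectra of lengths at most $l$ and $m$.
If $f\colon X\to Y$ is zero on mod~$p$ homology, then it is zero on $K(n)$-homology for all $n\geq l+m-1$.
\end{corollary}
\begin{proof}
Dualising a filtration shows that the dual $DX$ has length at most $l$.
The tensor product of two filtrations then shows that $DX\otimes Y$ has length at most $l+m-1$.
By the K\"unneth isomorphism, the class in $\pi_0(DX\otimes Y)$ adjoint to $f$ vanishes in mod~$p$ homology.
By Theorem~\ref{thm:main}, it vanishes in $K(n)_0(DX\otimes Y)$, which implies that $K(n)_*f=0$.
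\end{proof}

\begin{corollary}\label{cor:projective}
Let $E$ be a Morava E-theory of height $n\geq1$, and let $X$ be a finite spectrum of length at most $n+1$.
Then $E_*X$ is projective over $E_*$ if and only if $H_*(X;\Z_{(p)})$ is torsion-free.
\end{corollary}
\begin{proof}
If the homology is torsion-free, then $\MU_*X$ is free, and hence so is $E_*X$.
Conversely, suppose that $E_*X$ is projective.
It is then free, since $E_0$ is local.
Reducing modulo the maximal ideal shows that its rank is that of $K(n)_*X$, and inverting $p$ shows that its rank is that of $H_*(X;\Q)$.
By Theorem~\ref{thm:main}, the rational and mod~$p$ homology of $X$ have the same total dimension.
The universal coefficient theorem now excludes torsion.
\end{proof}

We end by checking that the threshold in Theorem~\ref{thm:main} has to grow with the length.
Let $\ell(n)$ be the least length of a finite spectrum $X$ for which $K(n)_*X$ has smaller rank than $H_*X$.

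\begin{proposition}\label{prop:bounds}
For every prime and every $n\geq0$, we have
\[
n+2\leq\ell(n)\leq 2^n+1.
\]
In particular, the bound in part~\textup{(1)} of Theorem~\ref{thm:main} is optimal for $n=0$ and $n=1$.
\end{proposition}
\begin{proof}
The lower bound is Theorem~\ref{thm:main}.
For $n=0$, the upper bound is given by $\Sph/p$, so assume that $n\geq1$.
By the periodicity theorem of Hopkins--Smith \cite[Theorem~9]{hopkins_smith}, a finite spectrum of type $i\geq1$ has a self-map of positive degree that is an isomorphism on $K(i)$-homology and zero on $K(j)$-homology for $j\neq i$.
Starting from $\Sph/p$ and taking successive cofibres of such maps, we obtain a spectrum $M$ of type $n$ with $2^n$ cells.
The rank of $K(n)_*M$ is $2^n$, and the bottom cell $\iota\colon\Sph\to M$ is nonzero in $K(n)_*M$.
It follows that $H_*M$ also has dimension $2^n$.

Choose a self-map $v\colon\Sigma^dM\to M$ inducing an isomorphism on $K(n)$-homology.
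After replacing it by a power, we may assume that $d$ exceeds the dimension of $M$.
Then $v\circ\Sigma^d\iota$ is zero in $H_*M$ and nonzero in $K(n)_*M$.
Its cofibre has $2^n+1$ cells, mod~$p$ homology of dimension $2^n+1$, and $K(n)$-homology of rank $2^n-1$.
\end{proof}

\begin{remark}\label{rem:open}
We do not know the growth rate of $\ell(n)$.
Nor does our argument bound the projective dimension of $\MU_*X$, studied in \cite{conner_smith,johnson_wilson_dimension}, in terms of the length of $X$ or its number of cells.
That invariant depends on the homology of $X$ with coefficients in quotients of $\MU$ by non-prime invariant ideals.
To adapt Lemma~\ref{lem:primitive} to these quotients, one would need uniform control of their invariant elements, which (b) does not provide.
\end{remark}

\end{document}
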